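\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\s}{\sigma}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\A}{\ensuremath{(\mathcal A)}}
\newcommand{\WM}{\ensuremath{(\mathcal{WM})}}

\title{Spatial and temporal mixing of attractive PCA:\\
a proof without induction on scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Louis proved that an attractive probabilistic cellular automaton on $\Zd$ is
exponentially ergodic if and only if the influence of the boundary on its
finite volume stationary measures decays exponentially. We give a short,
self-contained proof. It needs neither the Martinelli--Olivieri recursion
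nor the analytic lemmas used to solve it. An elementary bound on independent
trials, applied twice, leads directly to a linear contraction.
\end{abstract}

\section{Introduction}

A probabilistic cellular automaton (PCA) is a Markov chain on $S^{\Zd}$,
with $S$ finite, in which every site draws a new spin at every time step.
The draws are independent, and their laws depend on the spins nearby. If all
these laws have full support, the chain restricted to a finite box forgets
its initial state. On the whole lattice it need not do so.

The classical conditions for ergodicity, such as that of Dobrushin and
Vasershtein \cite{Vas}, require weak interactions. Maes and Shlosman
\cite{MS} obtained more general criteria by considering several time steps
at once. For attractive PCA, Louis \cite{Louis} showed that exponential
ergodicity is equivalent to a purely spatial condition \A: the influence
$a(L)$ of the boundary of a ball of radius $L$ on the stationary spin at its
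centre is exponentially small in $L$. The purpose of this note is to give a
simpler proof of that theorem.

\medskip

The proofs we know of results of this kind follow Martinelli and Olivieri
\cite{MO}. One considers the probability $\rho(n)$ that coupled copies of
the dynamics disagree at the origin at time $n$, and establishes a recursion
of the form
\[
 \rho(2n)\le c\,L^d\rho(n)^2+c\,a(L).
\]
This recursion is then iterated through infinitely many scales. In
\cite{Louis} it is obtained by decomposing over the configurations of a
third, stationary, copy (Lemma~10 there). One analytic lemma extracts
polynomial decay from it, and a second, going back to Holley \cite{Holley},
upgrades this to exponential decay (Lemmas~11 and~12 there). Harel and
Spinka \cite{HS} extended the method to monotone models of infinite range,
passing through stretched exponential decay; see also \cite{GS,DL}.

We keep the idea of \cite{MO} that, once the copies agree in a box, later
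disagreement at its centre can be charged to the boundary. We give it a
pathwise form: if all trajectories agree in the box \emph{even once}, they
are trapped for ever between the two stationary chains with extremal
boundary conditions. We may therefore make as many independent attempts to
couple the box as we like, and pay for the boundary only once. This makes
the recursion unnecessary. Non-degeneracy couples a small ball, the
resulting estimate couples a larger ball, and at that point Holley's
finite-time criterion for exponential decay already holds. Unlike \cite{HS},
we use that the range is finite, which is a hypothesis of Louis's theorem.

\medskip

Section~\ref{main} states the equivalence (Theorem~\ref{equiv}) and Louis's
application of it to reversible PCA (Theorem~\ref{rev}).
Section~\ref{proof1} proves Theorem~\ref{equiv}, using only basic facts
about Markov chains. For completeness, Section~\ref{proof2} gives a short
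derivation of Theorem~\ref{rev}.

\section{Main results}\label{main}

Let $S$ be a finite totally ordered set with at least two elements,
identified with a subset of $\mathbb R$. Its extreme elements are written
$-$ and $+$, and $1/\kappa$ is the smallest distance between two of its
elements. Configurations $\s\in S^{\Zd}$ are ordered site by site. This
order, and the stochastic order it induces on measures, are written
$\preceq$. Let $\B(L)=\{k\in\Zd:\|k\|_1\le L\}$.

A PCA is a Markov kernel
$P(d\s\mid\eta)=\bigotimes_{k\in\Zd}p_k(d\s_k\mid\eta)$, and $P^{(n)}$ is
its $n$-th power. It is \emph{translation invariant} if the rules $p_k$ are
the translates of $p_0$. It is then \emph{local} if, for some integer
$R\ge1$, $p_k(\cdot\mid\eta)$ depends only on the spins of $\eta$ in
$k+\B(R)$. It is \emph{non-degenerate} if $p_k(s\mid\eta)>0$ for all
$k,s,\eta$. It is \emph{attractive} if $Pf$ is increasing whenever $f$ is.
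In that case
\[
 G_k(s,\eta)=\sum_{s'\ge s}p_k(s'\mid\eta)
\]
is increasing in $\eta$.

For a finite set $\Lambda\subset\Zd$, the chain $P_\Lambda^\pm$ updates the
sites of $\Lambda$ by the rules $p_k$ and holds all other spins at $\pm$. By
non-degeneracy it has a unique stationary measure $\nu_\Lambda^\pm$, which
we regard as a measure on $S^{\Zd}$. Put
\[
 a(L)=\int\s_0\,d\nu^+_{\B(L)}-\int\s_0\,d\nu^-_{\B(L)} .
\]
A function $f$ is local if it depends on finitely many spins. We write
$\Delta_k f$ for the largest change in $f$ caused by changing the spin at
$k$, and $\tn f=\sum_k\Delta_kf$.

\begin{thm}[Louis \cite{Louis}]\label{equiv}
For an attractive, translation invariant, non-degenerate, local PCA $P$, the
following two statements are equivalent.
\begin{itemize}
\item There are $C,M>0$ and $L_1$ such that
\begin{equation}\tag{$\mathcal A$}
 a(L)\le Ce^{-ML}\qquad\text{for all }L\ge L_1 .
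\end{equation}
\item $P$ has a unique stationary measure $\nu$, and there are $\lambda>0$
and $n_1$ such that, for all $n\ge n_1$ and all local $f$,
\begin{equation}\label{exp}
 \sup_\s\big|\delta_\s P^{(n)}(f)-\nu(f)\big|\le2\,\tn f\,e^{-\lambda n}.
\end{equation}
\end{itemize}
\end{thm}

For the application, take $S=\{-1,+1\}$, $\beta>0$, and a symmetric function
$\K:\Zd\to\mathbb R$ vanishing outside $\B(R)$. Consider the rule
\begin{equation}\label{rule}
 p_k(s\mid\eta)=\tfrac12\big(1+s\tanh h_k(\eta)\big),\qquad
 h_k(\eta)=\beta\sum_j\K(k-j)\eta_j ,
\end{equation}
which is attractive exactly when $\K\ge0$. Let $\varphi$ be the potential
with one term $-\log\cosh h_k(\s)$ for each site $k$. Write
$\mathcal G(\varphi)$ for its set of Gibbs measures, and $\mu_\Lambda^\tau$
for its Gibbs distribution in $\Lambda$ with boundary condition $\tau$. Weak
mixing means that, for some $C,M>0$,
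\begin{equation}\tag{$\mathcal{WM}$}
 \int\s_0\,d\mu^+_{\B(L)}-\int\s_0\,d\mu^-_{\B(L)}\le Ce^{-ML}
 \qquad\text{for all }L\ge2 .
\end{equation}

\begin{thm}[Louis \cite{Louis}]\label{rev}
Let $P$ be given by \eqref{rule} with $\K\ge0$. If $\mathcal G(\varphi)$ has
more than one element, then $P$ is not ergodic. If
$\mathcal G(\varphi)=\{\mu\}$, then $P$ is ergodic with limit $\mu$. If
moreover \WM{} holds, then \eqref{exp} holds with $\nu=\mu$.
\end{thm}

\section{Proof of Theorem~\ref{equiv}}\label{proof1}

We use the standard coupling by monotone random maps, as in \cite{PW,BS}.
Let $U_{k,t}$, for $k\in\Zd$ and $t\ge1$, be independent and uniform on
$(0,1)$, and set
\[
 F_t(\s)_k=\max\{s\in S:\ U_{k,t}\le G_k(s,\s)\},\qquad
 F_{r,t}=F_t\circ\dots\circ F_{r+1}.
\]
The maps $F_t$ are i.i.d.\ and order preserving, and $F_t(\s)$ has law
$P(\cdot\mid\s)$.

Say that the time interval $[r,t]$ \emph{synchronises} a finite set
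$\Lambda$ if the restriction of $F_{r,t}(\s)$ to $\Lambda$ is the same for
all $\s$. Let $\rho_\Lambda(n)$ be the probability that an interval of
length $n$ fails to synchronise $\Lambda$, and let $\rho=\rho_{\{0\}}$. By
translation invariance and a union bound,
\begin{equation}\label{union}
 \rho_\Lambda(n)\le|\Lambda|\,\rho(n).
\end{equation}
In the same way,
$\mathbb E\,|f(F_{0,n}(\s))-f(F_{0,n}(\eta))|\le\sum_k\Delta_kf\,\rho(n)$
for local $f$. Integrating $\eta$ against any stationary measure $\nu$ gives
\begin{equation}\label{conv}
 \sup_\s\big|\delta_\s P^{(n)}(f)-\nu(f)\big|\le\tn f\,\rho(n).
\end{equation}
Such a $\nu$ exists because $P$ is a Feller kernel on a compact space. By
\eqref{conv}, it is unique if $\rho(n)\to0$.

\begin{proof}[Proof that \eqref{exp} implies \A]
If $g$ depends only on the spins in $\Lambda$, the stationarity of
$\nu^\pm_\Lambda$ gives
\begin{equation}\label{inside}
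 \nu^\pm_\Lambda(Pg)=\nu^\pm_\Lambda(g).
\end{equation}
Let $f_0(\s)=\s_0$, $L\ge Rn_1$ and $n=\lfloor L/R\rfloor$. For $t\le n$,
the function $P^{(t)}f_0$ depends only on the spins in $\B(L)$. Applying
\eqref{inside} $n$ times, and then \eqref{exp}, we get
\[
 a(L)=\nu^+_{\B(L)}\big(P^{(n)}f_0\big)-\nu^-_{\B(L)}\big(P^{(n)}f_0\big)
 \le4\,\tn{f_0}\,e^{-\lambda\lfloor L/R\rfloor}.\qedhere
\]
\end{proof}

\begin{proof}[Proof that \A{} implies \eqref{exp}]
Lemma~\ref{trials} below states that, for all positive integers $j,n,L$,
\begin{equation}\label{key}
 \rho(jn)\le\rho_{\B(L)}(n)^{\,j}+\kappa\,a(L).
\end{equation}
We apply it twice. Put $\varepsilon(L)=e^{-L}+\kappa\,a(L)$, which decays
exponentially by \A, and let $\ell$ be a large integer.

\smallskip\noindent\emph{A small ball.}
By non-degeneracy and locality, there is an integer $b$ with
$p_k(+\mid\s)\ge1/b$ for all $k$ and $\s$. If $U_{k,1}\le1/b$, then
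$F_1(\s)_k=+$ for every $\s$. Hence
$\rho_{\B(\ell)}(1)\le1-b^{-|\B(\ell)|}$. Using \eqref{key} in $\B(\ell)$,
with $m=\ell\,b^{|\B(\ell)|}$ intervals of length $1$, we get
\begin{equation}\label{small}
 \rho(m)\le\varepsilon(\ell).
\end{equation}

\smallskip\noindent\emph{A larger ball.}
Let $L=\ell^{d+1}$ and $N=Lm$. Since $|\B(L)|$ grows polynomially in $\ell$,
\eqref{union} and \eqref{small} give $\rho_{\B(L)}(m)\le e^{-1}$ for large
$\ell$. Using \eqref{key} in $\B(L)$, with $L$ intervals of length $m$, we
get $\rho(N)\le\varepsilon(L)$. This is exponentially small in $\ell^{d+1}$,
whereas $|\B(RN)|\le(2RN+1)^d=e^{O(\ell^d)}$. So we can fix $\ell$ such that
\begin{equation}\label{crit}
 |\B(RN)|\,\rho(N)\le e^{-1}.
\end{equation}

\smallskip\noindent\emph{Contraction.}
This step is the classical one (cf.\ \cite{Holley,MS}). If $[0,n+N]$ fails
to synchronise the origin, then so does $[n,n+N]$. Moreover $[0,n]$ fails to
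synchronise $\B(RN)$, since $F_{n,n+N}(\s)_0$ depends only on the spins of
$\s$ in that ball. These two failures are independent, so by \eqref{union}
and \eqref{crit},
\[
 \rho(n+N)\le\rho(N)\,|\B(RN)|\,\rho(n)\le e^{-1}\rho(n)\qquad(n\ge0).
\]
Therefore $\rho(n)\le e^{-\lfloor n/N\rfloor}\le e^{-n/(2N)}$ for $n\ge N$.
By \eqref{conv}, the stationary measure is unique and \eqref{exp} holds with
$n_1=N$ and $\lambda=1/(2N)$.
\end{proof}

It remains to prove the lemma, which does not use \A.

\begin{lemma}\label{trials}
Inequality \eqref{key} holds for all positive integers $j,n,L$.
\end{lemma}

\begin{proof}
Run the two chains $P^\pm_{\B(L)}$ with the same maps:
\[
 Y^\pm(t)=F_t\big(Y^\pm(t-1)\big)\ \text{ on }\B(L),\qquad
 Y^\pm(t)=\pm\ \text{ outside }\B(L).
\]
This defines a Markov chain on a finite set of ordered pairs
$Y^-\preceq Y^+$. Start it from a stationary law, independently of the
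$U_{k,t}$. Each component is then stationary, so $Y^\pm(t)$ has law
$\nu^\pm_{\B(L)}$ and
\begin{equation}\label{gap}
 \mathbb P\big(Y_0^-(t)\ne Y_0^+(t)\big)
 \le\kappa\,\mathbb E\big[Y_0^+(t)-Y_0^-(t)\big]=\kappa\,a(L).
\end{equation}
Consider the non-empty sets $I(t)=\{\s:\ Y^-(t)\preceq\s\preceq Y^+(t)\}$.
Membership of $I(t)$ depends only on the spins in $\B(L)$. Also $F_t$ maps
$I(t-1)$ into $I(t)$, because it preserves the order.

Suppose that $[r,t]$ synchronises $\B(L)$, and pick $\eta\in I(r)$. For
every $\s$, the configuration $F_{r,t}(\s)$ agrees on $\B(L)$ with
$F_{r,t}(\eta)\in I(t)$, so it too lies in $I(t)$. Thus all trajectories are
between $Y^-$ and $Y^+$ at time $t$, and they stay there at all later times.

Now cut $[0,jn]$ into $j$ intervals of length $n$. If one of them
synchronises $\B(L)$, and if $Y_0^-(jn)=Y_0^+(jn)$, it follows that $[0,jn]$
synchronises the origin. The first condition fails with probability
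$\rho_{\B(L)}(n)^j$, by independence. The second fails with probability at
most $\kappa\,a(L)$, by \eqref{gap}.
\end{proof}

\begin{rem}
The proof uses \A{} at only two radii, $\ell$ and $L$. It also works if one
only assumes $a(L)\le Ce^{-ML^\gamma}$ for some $\gamma\in(0,1)$: take
$L=\ell^{\,p}$ with an integer $p>d/\gamma$. So this weaker condition is
equivalent to \A{} as well.
\end{rem}

\section{Proof of Theorem~\ref{rev}}\label{proof2}

We use the classical representation of a reversible PCA by a Gibbs measure
on two copies of the lattice (see \cite{KV}, and \cite{DPLR} for this class
of rules). For finite sets $\Lambda,\Lambda'$, let
$\pi^\tau_{\Lambda,\Lambda'}$ be the law on pairs $(\s,\eta)$, with $\s=\tau$
outside $\Lambda$ and $\eta=\tau$ outside $\Lambda'$, whose weights are
proportional to
\[
 \exp\Big(\beta\sum_{(k,j):\ k\in\Lambda\text{ or }j\in\Lambda'}
 \K(k-j)\,\s_k\eta_j\Big).
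\]
Under $\pi^\pm_{\Lambda,\Lambda}$ the pair is exchangeable, and $\eta$ given
$\s$ has law $P^\pm_\Lambda(\cdot\mid\s)$. Hence $\s$ has law
$\nu^\pm_\Lambda$. Under $\pi^\tau_{\B(L),\B(L+R)}$, summing over $\eta$
leaves the weight $\prod_{j\in\B(L+R)}2\cosh h_j(\s)$. Hence $\s$ has law
$\mu^\tau_{\B(L)}$.

These are finite Ising systems with non-negative couplings. By the FKG
inequality \cite{FKG}, the law of such a system increases stochastically
when a frozen spin is raised or a free spin is frozen at $+1$, and decreases
when a free spin is frozen at $-1$. Consequently $\nu^+_{\B(L)}$ decreases
with $L$, $\nu^-_{\B(L)}$ increases with $L$, $\mu^\tau_{\B(L)}$ increases
with $\tau$, and
\begin{equation}\label{interlace}
 \nu^+_{\B(L+R)}\preceq\mu^+_{\B(L)}\preceq\nu^+_{\B(L)},\qquad
 \nu^-_{\B(L)}\preceq\mu^-_{\B(L)}\preceq\nu^-_{\B(L+R)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{rev}]
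By monotonicity and \eqref{interlace}, the measures $\nu^\pm_{\B(L)}$ and
$\mu^\pm_{\B(L)}$ have a common weak limit $\mu^\pm$. The limits are
stationary by \eqref{inside}. They belong to $\mathcal G(\varphi)$ because
$\varphi$ has finite range. Every Gibbs measure is, for each $L$, a mixture
of the $\mu^\tau_{\B(L)}$, and so lies between $\mu^-$ and $\mu^+$.

If there are several Gibbs measures, then $\mu^-\ne\mu^+$, and $P$ is not
ergodic. If $\mathcal G(\varphi)=\{\mu\}$, then $\mu^\pm=\mu$ and
$a(L)\to0$. Inequality \eqref{small}, whose proof did not use \A, gives
$\inf_n\rho(n)=0$. The sequence $\rho$ is non-increasing, since $[0,n+1]$
synchronises the origin whenever $[1,n+1]$ does. Thus $\rho(n)\to0$, and
\eqref{conv} shows that $P$ is ergodic with limit $\mu$. Finally, \WM{} and
\eqref{interlace} give $a(L+R)\le Ce^{-ML}$ for $L\ge2$. So \A{} holds and
Theorem~\ref{equiv} applies.
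\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J.~van den Berg and J.~E. Steif, \emph{On the existence and
nonexistence of finitary codings for a class of random fields}, Ann.
Probab. \textbf{27} (1999), 1501--1522.

\bibitem{DPLR} P.~Dai Pra, P.-Y. Louis and S.~R{\oe}lly, \emph{Stationary
measures and phase transition for a class of probabilistic cellular
automata}, ESAIM Probab. Statist. \textbf{6} (2002), 89--104.

\bibitem{DL} L.~D'Alimonte and P.~Lammers, \emph{Free energy analyticity of
the disordered XY model and Debye screening in the 2D Coulomb gas},
arXiv:2603.28734 (2026).

\bibitem{FKG} C.~M. Fortuin, P.~W. Kasteleyn and J.~Ginibre,
\emph{Correlation inequalities on some partially ordered sets}, Comm. Math.
Phys. \textbf{22} (1971), 89--103.

\bibitem{GS} R.~Gheissari and A.~Sinclair, \emph{Spatial mixing and the
random-cluster dynamics on lattices}, arXiv:2207.11195 (2022).

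\bibitem{HS} M.~Harel and Y.~Spinka, \emph{Finitary codings for the
random-cluster model and other infinite-range monotone models}, Electron.
J. Probab. \textbf{27} (2022); arXiv:1808.02333.

\bibitem{Holley} R.~Holley, \emph{Possible rates of convergence in finite
range, attractive spin systems}, Contemp. Math. \textbf{41} (1985),
215--234.

\bibitem{KV} O.~Kozlov and N.~Vasilyev, \emph{Reversible Markov chains with
local interaction}, in Multicomponent Random Systems, Dekker, New York,
1980, 451--469.

\bibitem{Louis} P.-Y. Louis, \emph{Ergodicity of PCA: equivalence between
spatial and temporal mixing conditions}, Electron. Commun. Probab.
\textbf{9} (2004), 119--131; arXiv:1604.07707.

\bibitem{MS} C.~Maes and S.~B. Shlosman, \emph{Ergodicity of probabilistic
cellular automata: a constructive criterion}, Comm. Math. Phys.
\textbf{135} (1991), 233--251.

\bibitem{MO} F.~Martinelli and E.~Olivieri, \emph{Approach to equilibrium of
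Glauber dynamics in the one phase region. I. The attractive case}, Comm.
Math. Phys. \textbf{161} (1994), 447--486.

\bibitem{PW} J.~G. Propp and D.~B. Wilson, \emph{Exact sampling with coupled
Markov chains and applications to statistical mechanics}, Random Structures
Algorithms \textbf{9} (1996), 223--252.

\bibitem{Vas} L.~N. Vasershtein, \emph{Markov processes over denumerable
products of spaces describing large systems of automata}, Problems Inform.
Transmission \textbf{5} (1969), no.~3, 47--52.

\end{thebibliography}

\end{document}
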